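\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}_0}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Regularity and rates by the maximum principle]{A maximum principle proof of $C^{\sigma+\alpha}$ regularity and of homogenization rates for nonlocal Bellman equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

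\begin{abstract}
Ciomaga, Rodr\'iguez-Paredes and Topp recently proved a $C^{\sigma+\alpha}$ estimate for nonlocal Bellman equations of order $\sigma\in(0,2)$ with state-dependent control sets, and deduced the rate $\epsilon^{\sigma\alpha/(2+\alpha)}$ in periodic homogenization. We give short proofs of both theorems under the same hypotheses. The main tool is an elementary inequality at a point where a function is touched from above. No blow-up, Liouville theorem or Harnack inequality is needed, and the only regularity theorem we rely on is the Schauder estimate for the fractional Laplacian. The argument gives the better rate $\epsilon^\alpha$, which is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Consider the nonlocal Hamilton--Jacobi equation with rapidly oscillating data
\begin{equation}\label{eq:eps}
u^\epsilon(x)+\sup_{\theta\in\Theta}\big\{-L^\theta_{x,\frac x\epsilon}u^\epsilon(x)-\ell^\theta\big(x,\tfrac x\epsilon\big)\big\}=0\quad\text{in }\R^N.
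\end{equation}
The operators
\[
L^\theta_{x,y}u=\mathrm{P.V.}\int_{\R^N}\big(u(\cdot+z)-u\big)K^\theta(x,y,z)\,dz
\]
are symmetric and uniformly elliptic of order $\sigma\in(0,2)$. The kernels and the costs are periodic in $y$ and $\alpha$-H\"older continuous in $(x,y)$. The limit problem as $\epsilon\to0$ is
\begin{equation}\label{eq:eff}
u(x)+\sup_{\mu\in\A(x)}\big\{-\overline L^\mu_xu(x)-\overline\ell^\mu(x)\big\}=0\quad\text{in }\R^N,
\end{equation}
where $\A(x)$ is a set of probability measures on $\T^N\times\Theta$ and a bar denotes the average against $\mu$. The difficulty, pointed out in~\cite{RPT23}, is that $\A(x)$ moves with $x$.

Ciomaga, Rodr\'iguez-Paredes and Topp~\cite{CRT26} resolved it with two theorems. The first is an interior $C^{\sigma+\alpha}$ estimate for Bellman equations whose control set is H\"older continuous in $x$. They prove it by carrying the moving control set through Serra's blow-up argument~\cite{Serra15}, applying his Liouville theorem, and then freezing the kernels. The second is the bound $\|u^\epsilon-u\|_\infty\le C\epsilon^{\sigma\alpha/(2+\alpha)}$. For this they construct $u$ by Perron's method from a viscosity comparison principle for truncated kernels, and compare it with $u^\epsilon$ by means of discounted correctors.

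The purpose of this paper is to prove both theorems in a simpler way. We start from the observation that the regularity depends on a single property of the solution: for every $x$ there is a translation invariant elliptic operator $L_{K_x}$ such that
\begin{equation}\label{eq:support}
L_{K_x}u(y)\ge L_{K_x}u(x)-M|x-y|^\alpha\quad\text{for all }y.
\end{equation}
Nothing is required of the map $x\mapsto K_x$. The $x$-dependence of the controls, the kernels and the costs enters only through $M$, which involves a norm of $u$ of order less than $\sigma+\alpha$. We show directly that \eqref{eq:support} implies $[u]_{C^{\sigma+\alpha}}\le CM$, by applying an elementary touching lemma twice. Existence then follows from Banach's fixed point theorem. A third application of the touching lemma gives uniqueness, and a fourth gives
\[
\|u^\epsilon-u\|_{L^\infty(\R^N)}\le C\epsilon^\alpha .
\]
This contains the rate of~\cite{CRT26}. Whether that rate is optimal is left open there; Remark~\ref{rem:sharp} shows that the optimal exponent is $\alpha$.

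\subsection{Related literature}
The regularity theory of fully nonlinear nonlocal equations is due to Caffarelli and Silvestre~\cite{CS09,CS11}. Schauder estimates for a fixed control set were obtained by Serra~\cite{Serra15} and Jin and Xiong~\cite{JX16}, and by Dong and Zhang~\cite{DZ} in the parabolic case; see also the book~\cite{FRRO24}. Our proof does not use these results, but it borrows ideas from them. Splitting an increment of second differences by sign, so as to produce two subsolutions, is the central idea of~\cite{CS11} and of the proof of the Liouville theorem in~\cite{Serra15}. In those papers the two subsolutions are handled with the two halves of the Harnack inequality, and the argument is iterated over scales. We work at one almost extremal pair of points, and replace both halves by a touching argument of the type introduced by Silvestre~\cite{Sil06}; see also~\cite{RS19}. As is usual for such arguments, the constants are not uniform as $\sigma\to2$. No such uniformity is asserted in the theorems of~\cite{CRT26}. The absorption argument used for localization is Simon's~\cite{Simon97}, and the modification of the kernels near the origin comes from~\cite{CS11,Serra15,CRT26}.

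Cell problems and perturbed test functions originate in~\cite{LPV,E89}, and were brought to nonlocal equations in~\cite{A09,Schwab10}. Freezing the slow variable of the corrector at a maximum point, and then touching a second time, is the method of Camilli and Marchi~\cite{CM09}, used in~\cite{RPT23,CRT26}. We apply it to exact correctors and at scale $\epsilon$, which accounts for the better rate. The representation of the ergodic constant by measures is due to Ishii, Mitake and Tran~\cite{IMT17} and, for nonlocal operators, to Rodr\'iguez-Paredes and Topp~\cite{RPT23}; we include a proof. For other recent quantitative results, see~\cite{KNW26} for nonlocal equations and~\cite{ST26} for second-order Bellman and Isaacs equations.

\smallskip
\noindent\textbf{Organization of the paper.}
The two theorems are stated in Section~\ref{sec:results}. The regularity estimate is proved in Section~\ref{sec:reg}. Section~\ref{sec:exist} contains one existence result, which serves for \eqref{eq:eps}, \eqref{eq:eff} and the cell problem. The rate is proved in Section~\ref{sec:rate}. Two calculus inequalities are checked in the Appendix.

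\section{Assumptions and main results}\label{sec:results}

\subsection{Notation and classical facts}
Fix $N\ge1$, $\sigma\in(0,2)$ and $0<\Lambda_0\le\Lambda$. A constant is \emph{universal} if it depends only on these four numbers. Throughout, $\alpha\in(0,1)$ and $\sigma+\alpha\notin\N$. We write $B=B_1(0)$, and $\|\cdot\|_{s;\Omega}$ and $[\,\cdot\,]_{s;\Omega}$ for the H\"older norm and seminorm of order $s$, omitting $\Omega$ when $\Omega=\R^N$. Functions in $C^s(\Omega)$ have finite seminorm, and functions in $C^s_b(\Omega)$ have finite norm.

\smallskip
\noindent\textbf{Operators.}
Let $d\nu=|z|^{-N-\sigma}dz$ and $\delta^2u(x,z)=u(x+z)+u(x-z)-2u(x)$. The class $\LL$ consists of the even measurable kernels with $\Lambda_0\le|z|^{N+\sigma}K(z)\le\Lambda$ a.e. We set
\[
L_Ku(x)=\frac12\int\delta^2u(x,z)K(z)\,dz,\qquad \II u(x)=\frac12\int\delta^2u(x,z)\,d\nu,
\]
so that $\II$ is a positive multiple of $-(-\Delta)^{\sigma/2}$. The class $\LL$ is invariant under $K\mapsto r^{N+\sigma}K(r\,\cdot)$. We call a function $u$ \emph{classical} if it is bounded and continuous on $\R^N$ and $\delta^2u(x,\cdot)\in L^1(\nu)$ for every $x$. A \emph{classical solution} is a classical function satisfying the equation at every point. Viscosity solutions are understood as in~\cite{BI08}.

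\smallskip
\noindent\textbf{A lower order quantity.}
Fix $\beta=\beta(\sigma,\alpha)\ne1$ with
\[
\max\{\sigma,\alpha+\sigma/2\}<\beta<\min\{2,\sigma+\alpha\}.
\]
Put $\omega(z)=\min\{1,|z|^\beta\}$, so that $\omega\in L^1(\nu)$, and $\NN u(x)=\sup_{z\ne0}|\delta^2u(x,z)|/\omega(z)$. Recall that $|\delta^2u(x,z)|\le C[u]_{s;B_r(x)}|z|^s$ for $|z|<r$ and $s\in(0,2)\setminus\{1\}$. Hence, for $K\in\LL$,
\begin{equation}\label{eq:N}
|L_Ku(x)|\le C\,\NN u(x),\qquad \NN u(x)\le C\big([u]_{\beta;B_{1/4}(x)}+\osc_{\R^N}u\big).
\end{equation}

\smallskip
\noindent\textbf{Classical facts.}
We use the following three facts without proof.

\emph{Interpolation} \cite[Section~6.8]{GT}. If $\Omega$ is $\R^N$ or a fixed ball and $\tau>0$, then
\[
\|u\|_{\beta;\Omega}\le\tau[u]_{\sigma+\alpha;\Omega}+C_\tau\|u\|_{L^\infty(\Omega)},\qquad
\|u\|_{\sigma+\alpha;\Omega}\le C\big([u]_{\sigma+\alpha;\Omega}+\|u\|_{L^\infty(\Omega)}\big).
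\]

\emph{The resolvent.} For $\lambda>0$, the operator $(\lambda-\Lambda_0\II)^{-1}$ is the convolution with a nonnegative function of integral $1/\lambda$, namely the Laplace transform in time of the stable heat kernel.

\emph{The linear Schauder estimate} (see, e.g., \cite[Theorem~1.1(b)]{RS16}). If $u,f\in C^\alpha_b(\R^N)$ and $\II u=f$ in the sense of distributions, then $u\in C_b^{\sigma+\alpha}(\R^N)$ and $\|u\|_{\sigma+\alpha}\le C(\|u\|_\alpha+\|f\|_\alpha)$, with $C=C(N,\sigma,\alpha)$. Applying this to $r^{-\sigma-\alpha}u(r\,\cdot)$ and letting $r\to\infty$, we get
\begin{equation}\label{eq:schauder}
[u]_{\sigma+\alpha}\le C[\II u]_\alpha .
\end{equation}

\subsection{The regularity estimate}
Let $X$ be a topological space, $\PP(X)$ the set of Radon probability measures on $X$, and $E\subset C(X)$ a linear subspace with a norm $\|\cdot\|_*$. The data are a Borel kernel $K(x,z,\xi)$ on $B\times(\R^N\setminus\{0\})\times X$, a cost $\ell\in C_b(B\times X)$, and nonempty sets $\A(x)\subset\PP(X)$. We denote by $\overline f^\mu$ the integral of $f$ in $\xi$ against $\mu$, and set
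\[
\overline L^\mu_x=L_{\overline K^\mu(x,\cdot)},\qquad\langle\phi\rangle_x=\big\{\overline\phi^\mu:\mu\in\A(x)\big\}.
\]
The hypotheses, labelled as in~\cite{CRT26}, are required for all $x,x'\in B$.
\begin{itemize}
\item[(K0)] $K(x,\cdot,\xi)\in\LL$ for each $\xi\in X$.
\item[(K1)] $\int_{B_{2r}\setminus B_r}|\overline K^\mu(x,z)-\overline K^\mu(x',z)|\,dz\le K_0|x-x'|^\alpha r^{-\sigma}$ for each $r>0$ and $\mu\in\PP(X)$.
\item[(K2)] $K(x,z,\cdot)\in E$ and $\|K(x,z,\cdot)\|_*\le K^*|z|^{-N-\sigma}$. If $v$ is bounded, Borel, and $C^s$ near $x$ for some $s>\sigma$, then $\xi\mapsto L_{K(x,\cdot,\xi)}v(x)$ lies in $E$, with norm at most $\frac12\int|\delta^2v(x,z)|\,\|K(x,z,\cdot)\|_*\,dz$.
\item[(A1)] For $\phi\in E$, the Hausdorff distance between $\langle\phi\rangle_x$ and $\langle\phi\rangle_{x'}$ is at most $A_0\|\phi\|_*|x-x'|^\alpha$.
\item[(L1)] $\ell(x,\cdot)\in E$ and $\|\ell(x,\cdot)\|_*\le C_0$, and $[\overline\ell^\mu]_{\alpha;B}\le C_0$ for each $\mu\in\A(x)$.
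\end{itemize}
In~\cite{CRT26}, the space $E$ is also complete and contains the constants, and (K2) is imposed on some unbounded $v$ as well. We do not need this. The cases $\lambda=0$ and $\lambda=1$ below give Theorem~2.1 and Corollary~2.2 of~\cite{CRT26}.

\begin{thm}[$C^{\sigma+\alpha}$ estimate]\label{thm:reg}
There is a universal $\bar\alpha\in(0,\sigma/2)$ with the following property. Let $0<\alpha<\bar\alpha$, $\sigma+\alpha\notin\N$, $\lambda\in\{0,1\}$, and assume \textup{(K0)--(K2)}, \textup{(A1)} and \textup{(L1)}. If $u\in C^{\sigma+\alpha}(B)\cap C^\alpha_b(\R^N)$ is a viscosity solution of
\begin{equation}\label{eq:bellman}
\inf_{\mu\in\A(x)}\big\{\overline L^\mu_xu(x)+\overline\ell^\mu(x)\big\}=\lambda u(x)\quad\text{in }B,
\end{equation}
then
\[
\|u\|_{\sigma+\alpha;B_{1/2}}\le C\big(\|u\|_\alpha+C_0\big),
\]
where $C$ depends only on $N,\sigma,\Lambda_0,\Lambda,K_0,K^*,A_0$ and $\alpha$.
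\end{thm}

\subsection{The rate of convergence}
Now let $X=\T^N\times\Theta$, with $\Theta$ a compact metric space, and let
\[
E=\Big\{\phi\in C(X):\|\phi\|_*:=\sup_\theta\|\phi(\cdot,\theta)\|_{\alpha;\T^N}<\infty\Big\}.
\]
The Borel kernel $K^\theta(x,y,z)$ and the cost $\ell^\theta(x,y)$ are defined for $x\in\R^N$ and $\xi=(y,\theta)\in X$. For all values of the free variables, we assume:
\begin{itemize}
\item[(H0)] $K^\theta(x,y,\cdot)\in\LL$;
\item[(H1)] $K^\theta(x,y,z)$ is continuous in $\theta$;
\item[(H2)] $[K^\theta(\cdot,\cdot,z)]_{\alpha;\R^N\times\T^N}\le K_0|z|^{-N-\sigma}$;
\item[(H3)] $K^\theta(x,y,tz)=t^{-N-\sigma}K^\theta(x,y,z)$ for $t>0$;
\item[(H4)] $\ell^\theta(x,y)$ is continuous in $\theta$;
\item[(H5)] $\|\ell^\theta\|_{\alpha;\R^N\times\T^N}\le C_0$.
\end{itemize}
Write $L^\theta_{x,y}=L_{K^\theta(x,y,\cdot)}$. Let $\mathcal G(x)$ consist of the $\phi\in C(X)$ for which some $w\in C(\T^N)$ satisfies $\sup_\theta\{-L^\theta_{x,y}w(y)-\phi(y,\theta)\}\le0$ in $\T^N$ in the viscosity sense. The control sets in \eqref{eq:eff} are
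\[
\A(x)=\big\{\mu\in\PP(X):\overline\phi^\mu\ge0\text{ for all }\phi\in\mathcal G(x)\big\}.
\]
The next result contains Theorem~2.3 of~\cite{CRT26}.

\begin{thm}[Rate of convergence]\label{thm:rate}
Let $0<\alpha<\bar\alpha$, $\sigma+\alpha\notin\N$, and assume \textup{(H0)--(H5)}. Then \eqref{eq:eps} and \eqref{eq:eff} have unique classical solutions $u^\epsilon$ and $u$. Both lie in $C^{\sigma+\alpha}_b(\R^N)$, and
\[
\|u^\epsilon-u\|_\infty\le C\epsilon^\alpha\le C\epsilon^{\sigma\alpha/(2+\alpha)}\quad\text{for all }\epsilon\in(0,1),
\]
where $C$ depends only on $N,\sigma,\Lambda_0,\Lambda,K_0,C_0$ and $\alpha$.
\end{thm}

\section{A priori \texorpdfstring{$C^{\sigma+\alpha}$}{Holder} estimates}\label{sec:reg}

We first prove a global estimate under \eqref{eq:support}. We then derive an inequality of this type from the equation, and finally localize.

\subsection{The global estimate}

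\begin{lem}[Touching lemma]\label{lem:touch}
There are universal constants $R,C_1$ with the following property. Let $v$ be classical, $x_0\in\R^N$ and $t>0$, and suppose that
\[
v(x)\le v(x_0)+t\big(1+|x-x_0|^{\sigma/2}\big)\quad\text{for all }x\in\R^N.
\]
Then there is $\bar x\in B_R(x_0)$ such that $v(\bar x)\ge v(x_0)$ and
\[
L_Kv(\bar x)+\Lambda_0\int\big(v(x_0)-v(\bar x+z)\big)^+d\nu\le C_1t\quad\text{for all }K\in\LL.
\]
\end{lem}

\begin{proof}
We may assume $x_0=0$, $v(0)=0$ and $t=1$. Let $\psi(x)=(1+|x|^2)^{\sigma/3}-1$, and choose $R$ so that $\psi(x)>1+|x|^{\sigma/2}$ for $|x|\ge R$. The function $v-\psi$ vanishes at $0$ and is negative outside $B_R$. It therefore attains its maximum $m\ge0$ at some $\bar x\in B_R$, and $v(\bar x)\ge0$. The function $g=m+\psi-v$ satisfies $g\ge0$, $g\ge-v$ and $g(\bar x)=0$. Hence
\[
L_K\psi(\bar x)-L_Kv(\bar x)=\int g(\bar x+z)K(z)\,dz\ge\Lambda_0\int\big(-v(\bar x+z)\big)^+d\nu.
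\]
Since $\psi$ is smooth and grows like $|x|^{2\sigma/3}$, we have $L_K\psi\le C_1$ in $B_R$.
\end{proof}

\begin{prop}[Global estimate]\label{prop:global}
There is a universal $\bar\alpha\in(0,\sigma/2)$ such that the following holds for $\alpha<\bar\alpha$. Let $u\in C^{\sigma+\alpha}_b(\R^N)$ and $M\ge0$. Suppose that for every $x\in\R^N$ there is $K_x\in\LL$ for which \eqref{eq:support} holds for all $y\in\R^N$. Then $[u]_{\sigma+\alpha}\le CM$, with $C=C(N,\sigma,\Lambda_0,\Lambda,\alpha)$.
\end{prop}

\begin{proof}
Assume from the start that $\alpha<\min\{\sigma/2,2-\sigma\}$, and let $\kappa=\Lambda_0/\Lambda$.

\smallskip
\emph{Step 1 (Normalization).} By Lemma~\ref{lem:incr}, the number
\[
S=\sup_{x\ne y}\,|x-y|^{-\alpha}\int\big(\delta^2u(x,z)-\delta^2u(y,z)\big)^+d\nu
\]
is finite. Since $[\II u]_\alpha\le S$, \eqref{eq:schauder} gives $[u]_{\sigma+\alpha}\le CS$. So it suffices to prove $S\le CM$. Dividing $u$ and $M$ by $S$, if $S\neq0$, we may assume $S=1$, and we must bound $M$ from below.

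Both $S$ and the hypothesis are invariant under $u\mapsto r^{-\sigma-\alpha}u(x_0+r\,\cdot)$. We may therefore assume that $W(x,z)=\delta^2u(x,z)-\delta^2u(0,z)$ satisfies
\[
\int W(x,z)^+d\nu\le|x|^\alpha\ \text{ for all }x,\qquad\int W(e,z)^+d\nu\ge1-\alpha\ \text{ for some unit vector }e.
\]
As $|W(x,z)|\le C[u]_{\sigma+\alpha}|z|^{\sigma+\alpha}\le C|z|^{\sigma+\alpha}$, there is $\rho=\rho(N,\sigma,\alpha)>0$ with $\int_{B_\rho}|W(x,z)|\,d\nu\le\alpha$ for all $x$. We show that the inequalities
\begin{equation}\label{eq:small}
2M\int_{B_\rho^c}|z|^\alpha\,d\nu\le\alpha,\qquad 4M\le\Lambda_0
\end{equation}
cannot both hold if $\alpha$ is below a universal threshold. The integral is finite, so this is the required lower bound on $M$. Suppose that \eqref{eq:small} holds.

\smallskip
\emph{Step 2 (Two subsolutions).} Split $B_\rho^c$ into the set $Z_1$ where $W(e,\cdot)>0$ and the remainder $Z_2$, and put
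\[
v_i(x)=\int_{Z_i}W(x,z)\,d\nu,\qquad i=1,2.
\]
Since $\nu(Z_i)<\infty$, these functions lie in $C_b^{\sigma+\alpha}(\R^N)$. By Step 1,
\begin{equation}\label{eq:v-bounds}
v_i(x)\le|x|^\alpha,\qquad v_1(e)\ge1-2\alpha,\qquad v_2(0)=0.
\end{equation}
Fubini's theorem, \eqref{eq:support} with $y=x\pm z$, and \eqref{eq:small} give
\begin{equation}\label{eq:v-sub}
L_{K_x}v_i(x)=\int_{Z_i}\delta^2(L_{K_x}u)(x,z)\,d\nu\ge-\alpha\quad\text{for every }x.
\end{equation}
Next, let $k(z)=|z|^{N+\sigma}K_x(z)/\Lambda\in[\kappa,1]$. Then \eqref{eq:support} with $y=0$ gives $\int W(x,z)k(z)\,d\nu\le2M|x|^\alpha/\Lambda\le\frac\kappa2|x|^\alpha$. Moreover $\int W(x,z)(1-k(z))\,d\nu\le(1-\kappa)|x|^\alpha$. Adding these and removing the contribution of $B_\rho$, we find
\begin{equation}\label{eq:v-sum}
v_1(x)+v_2(x)\le(1-\kappa/2)|x|^\alpha+\alpha.
\end{equation}

\smallskip
\emph{Step 3 (Touching).} In this step $C$ is universal; in particular it does not depend on $\alpha$ or $\rho$. By concavity, $|x|^\alpha\le1+\frac{2\alpha}\sigma|x|^{\sigma/2}$. In view of \eqref{eq:v-bounds}, Lemma~\ref{lem:touch} applies to $v_1$ at $e$ with $t=(2+2/\sigma)\alpha$, and to $v_2$ at $0$ with $t=1$. Call the resulting points $x_1\in B_{R+1}$ and $x_2\in B_R$, and set
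\[
f_1=\big(v_1(e)-v_1\big)^+,\qquad f_2=(-v_2)^+.
\]
Taking $K=K_{x_i}$ in the lemma and using \eqref{eq:v-sub}, we obtain
\begin{equation}\label{eq:f}
\int f_1(x_1+z)\,d\nu\le C\alpha,\qquad\int f_2(x_2+z)\,d\nu\le C.
\end{equation}
On the other hand, if $\alpha$ is universally small, \eqref{eq:v-bounds} and \eqref{eq:v-sum} give
\[
f_1+f_2\ge v_1(e)-v_1-v_2\ge1-3\alpha-(1-\kappa/2)(R+1)^\alpha\ge\kappa/4\quad\text{in }B_{R+1}.
\]
Integrate this over $B_r(x_2)$, where $0<r<1$. The points of this ball are within $2R+2$ of $x_1$ and within $r$ of $x_2$, so \eqref{eq:f} yields
\[
\tfrac\kappa4|B|\,r^N\le C\alpha+Cr^{N+\sigma}.
\]
Fix a universal $r$ with $Cr^\sigma\le\kappa|B|/8$. Then $\alpha\ge\kappa|B|r^N/(8C)$, which is false for all $\alpha<\bar\alpha$ if $\bar\alpha$ is universally small.
\end{proof}

\subsection{State-dependent control sets}
Let $\Omega$ be $B$ or $\R^N$. Given nonempty sets $\CC(p)\subset\LL\times\R$, $p\in\Omega$, with bounded second components, define the operator frozen at $p$ by
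\[
F_pv(x)=\inf_{(K,c)\in\CC(p)}\big\{L_Kv(x)+c\big\}.
\]
The only condition we impose is that, for some $\gamma_0,\gamma_1\ge0$,
\begin{equation}\label{eq:F}\tag{F}
|F_pv(x)-F_qv(x)|\le\big(\gamma_1\NN v(x)+\gamma_0\big)|p-q|^\alpha
\end{equation}
whenever $p,q\in\Omega$, $x\in\R^N$, and $v$ is a bounded Borel function that is $C^\beta$ near $x$.

\begin{lem}\label{lem:support}
Assume \eqref{eq:F}. Let $u\in C_b(\R^N)$ be locally $C^\beta$ in $\Omega$, and let $F_xu(x)=f(x)$ in $\Omega$, with $f\in C^\alpha(\Omega)$. Then for each $x\in\Omega$ there is $K_x\in\LL$ such that
\[
L_{K_x}u(y)\ge L_{K_x}u(x)-\big(\gamma_1\NN u(y)+\gamma_0+[f]_{\alpha;\Omega}\big)|x-y|^\alpha\quad\text{for all }y\in\Omega.
\]
\end{lem}

\begin{proof}
Let $(K_j,c_j)\in\CC(x)$ be a minimizing sequence for $F_xu(x)$. Along a subsequence, $|z|^{N+\sigma}K_j$ converges weakly-$*$ in $L^\infty$ to $|z|^{N+\sigma}K_x$, for some $K_x\in\LL$. Since $\delta^2u(y,\cdot)\in L^1(\nu)$ and $L_{K_j}u(y)+c_j\ge F_xu(y)$, we get in the limit
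\[
L_{K_x}u(y)-L_{K_x}u(x)\ge F_xu(y)-F_xu(x)=\big(F_xu(y)-F_yu(y)\big)+f(y)-f(x).
\]
Now apply \eqref{eq:F}.
\end{proof}

\subsection{The interior estimate}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Take $\bar\alpha$ from Proposition~\ref{prop:global}.

\smallskip
\emph{Step 1 (Condition \eqref{eq:F}).} Equation \eqref{eq:bellman} reads $F_xu(x)=\lambda u(x)$, with
\begin{equation}\label{eq:C-mu}
\CC(p)=\big\{\big(\overline K^\mu(p,\cdot),\overline\ell^\mu(p)\big):\mu\in\A(p)\big\}.
\end{equation}
Given $v$ and $x$ as in \eqref{eq:F}, let $\phi_p(\xi)=L_{K(p,\cdot,\xi)}v(x)+\ell(p,\xi)$, so that $F_pv(x)=\inf\langle\phi_p\rangle_p$. By (L1) and (K2), applied at $p$ to a translate of $v$, we have $\phi_p\in E$ and $\|\phi_p\|_*\le CK^*\NN v(x)+C_0$. Thus (A1) gives
\[
\big|\inf\langle\phi_p\rangle_p-\inf\langle\phi_p\rangle_q\big|\le A_0\big(CK^*\NN v(x)+C_0\big)|p-q|^\alpha.
\]
Summing (K1) over dyadic annuli, and using (L1) and $\sum_{j\in\Z}\min\{1,2^{j\beta}\}2^{-j\sigma}<\infty$, we also get
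\[
\big|\inf\langle\phi_p\rangle_q-\inf\langle\phi_q\rangle_q\big|\le\big(CK_0\NN v(x)+C_0\big)|p-q|^\alpha.
\]
So \eqref{eq:F} holds with $\gamma_1=C(A_0K^*+K_0)$ and $\gamma_0=(1+A_0)C_0$.

The equation holds pointwise. Indeed, each viscosity inequality holds classically wherever $u$ is touched by a paraboloid from the corresponding side. Such points are dense, and $x\mapsto F_xu(x)$ is continuous by \eqref{eq:F} and dominated convergence. With $\gamma=\gamma_0+\|u\|_\alpha$, Lemma~\ref{lem:support} now gives
\begin{equation}\label{eq:local}
\|u\|_\alpha\le\gamma,\qquad L_{K_x}u(y)\ge L_{K_x}u(x)-\big(\gamma_1\NN u(y)+\gamma\big)|x-y|^\alpha\quad\text{for }x,y\in B.
\end{equation}
We make no further use of the equation.

\smallskip
\emph{Step 2 (Cut-off).} Let $Q=\|u\|_{\beta;B}+\gamma$. By \eqref{eq:N}, $\NN u+|L_Ku|\le CQ$ in $B_{3/4}$ for all $K\in\LL$. Fix $\eta\in C_c^\infty(B_{1/2})$ with $0\le\eta\le1$ and $\eta=1$ in $B_{1/4}$. Extend $\eta L_Ku$ by zero, and choose $K_x\in\LL$ arbitrarily for $x\notin B$. Then
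\[
(\eta L_{K_x}u)(y)-(\eta L_{K_x}u)(x)\ge-CQ|x-y|^\alpha\quad\text{for all }x,y\in\R^N.
\]
If $x,y\in B_{3/4}$, this follows from \eqref{eq:local}, because the left side equals
\[
\eta(y)\big(L_{K_x}u(y)-L_{K_x}u(x)\big)+\big(\eta(y)-\eta(x)\big)L_{K_x}u(x).
\]
Otherwise, either the left side vanishes or $|x-y|\ge1/4$, and the bound is immediate. By Lemma~\ref{lem:comm}, $[L_K(\eta u)-\eta L_Ku]_\alpha\le CQ$ for all $K\in\LL$. Hence $\eta u$ satisfies \eqref{eq:support} with $M=CQ$, and Proposition~\ref{prop:global} gives
\begin{equation}\label{eq:quarter}
[u]_{\sigma+\alpha;B_{1/4}}\le C\big(\|u\|_{\beta;B}+\gamma\big).
\end{equation}

\smallskip
\emph{Step 3 (Absorption).} If $B_r(x_0)\subset B$, then $u_r=u(x_0+r\,\cdot)$ satisfies \eqref{eq:local} with rescaled kernels and the same $\gamma,\gamma_1$. This is because the error term acquires the factor $r^{\sigma+\alpha}\le r^\beta\le 1$, while $\NN u(x_0+ry)\le r^{-\beta}\NN u_r(y)$. Let $T(x_0,r)=r^{\sigma+\alpha}[u]_{\sigma+\alpha;B_r(x_0)}$. By \eqref{eq:quarter} for $u_r$ and interpolation,
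\[
T(x_0,r/4)\le\tau\,T(x_0,r)+C_\tau\gamma\quad\text{for every }\tau>0.
\]
Let $T^*<\infty$ be the supremum of $T(x_0,r)$ over all balls with $B_{2r}(x_0)\subset B$. For such a ball, any segment in $B_r(x_0)$ splits into $16$ pieces, each contained in some $B_{r/8}(y)$ with $B_r(y)\subset B$. As $T(y,r/8)\le\tau T^*+C_\tau\gamma$, it follows that $T^*\le16\cdot8^{\sigma+\alpha}(\tau T^*+C_\tau\gamma)$. For small $\tau$ we get $T(0,1/2)\le T^*\le C\gamma$, and interpolation completes the proof.
\end{proof}

\section{Existence of classical solutions}\label{sec:exist}

\begin{prop}\label{prop:exist}
Let $\alpha<\bar\alpha$ and $\lambda\in(0,1]$. Assume that \eqref{eq:F} holds with $\Omega=\R^N$, and that $|c|\le\gamma_0$ for all $(K,c)\in\CC(p)$ and all $p$. Then the equation $\lambda u(x)=F_xu(x)$ in $\R^N$ has a unique classical solution. It satisfies
\begin{equation}\label{eq:exist}
\lambda\|u\|_\infty\le\gamma_0,\qquad\|u-u(0)\|_{\sigma+\alpha}\le C(\gamma_0+\osc u),
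\end{equation}
where $C$ depends only on $N,\sigma,\Lambda_0,\Lambda,\alpha$ and $\gamma_1$.
\end{prop}

\begin{proof}
\emph{Step 1 (Uniqueness).} Let $v$ be the difference of two classical solutions. Given $t>0$, choose $x_0$ with $v(x_0)\ge\sup v-t$. At the point $\bar x$ of Lemma~\ref{lem:touch},
\[
\lambda(\sup v-t)\le\lambda v(\bar x)\le\sup_{K\in\LL}L_Kv(\bar x)\le C_1t.
\]
Letting $t\to0$ gives $v\le0$, and $v=0$ by symmetry.

\smallskip
\emph{Step 2 (A priori bound).} If $u\in C_b^{\sigma+\alpha}(\R^N)$ is a solution, then Lemma~\ref{lem:support}, \eqref{eq:N} and Proposition~\ref{prop:global} give $[u]_{\sigma+\alpha}\le C(\|u-u(0)\|_\beta+\gamma_0)$. The second bound in \eqref{eq:exist} follows by interpolation.

\smallskip
\emph{Step 3 (Truncated kernels).} For $\rho\in(0,1)$, replace every kernel by $\Lambda_0|z|^{-N-\sigma}$ in $B_\rho$. The new kernels lie in $\LL$, and the new operators are $F^\rho_p=\Lambda_0\II+J_p$, where
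\[
J_pv(x)=\inf_{(K,c)\in\CC(p)}\Big\{\int_{B_\rho^c}\big(v(x+z)-v(x)\big)\big(K(z)-\Lambda_0|z|^{-N-\sigma}\big)dz+c\Big\}.
\]
For $\tilde v=(v-v(x))\chi_{B_\rho(x)^c}$ we have $J_pv(x)=F_p\tilde v(x)-\Lambda_0\II\tilde v(x)$. Applying \eqref{eq:F} to $\tilde v$, we obtain
\[
|J_pv(x)-J_qv(x)|\le\Big(\gamma_1\min\big\{\NN v(x),4\rho^{-\beta}\|v\|_\infty\big\}+\gamma_0\Big)|p-q|^\alpha.
\]
In particular $F^\rho$ satisfies \eqref{eq:F} with the same constants.

Let $m=\Lambda\nu(B_\rho^c)$ and $\Gamma v(x)=mv(x)+J_xv(x)$. For fixed $p$, the quantity $mv(x)+J_pv(x)$ is an infimum of terms $\int v(x+z)\,d\pi(z)+c$, where $\pi$ is a nonnegative measure of mass $m$. Therefore $\Gamma$ is $m$-Lipschitz in the supremum norm, and
\[
\|\Gamma v\|_\infty\le m\|v\|_\infty+\gamma_0,\qquad[\Gamma v]_\alpha\le m[v]_\alpha+4\gamma_1\rho^{-\beta}\|v\|_\infty+\gamma_0.
\]
It follows that $(\lambda+m-\Lambda_0\II)^{-1}\Gamma$ maps the set
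\[
\big\{v:\ \lambda\|v\|_\infty\le\gamma_0,\ \ \lambda[v]_\alpha\le4\gamma_1\rho^{-\beta}\gamma_0/\lambda+\gamma_0\big\}
\]
into itself, and contracts the supremum norm by the factor $m/(\lambda+m)$. This set is complete in that norm, so there is a fixed point $u_\rho$. Since $u_\rho$ and $\Gamma u_\rho$ lie in $C_b^\alpha(\R^N)$, the linear Schauder estimate gives $u_\rho\in C_b^{\sigma+\alpha}(\R^N)$, and $\lambda u_\rho(x)=F^\rho_xu_\rho(x)$ everywhere.

\smallskip
\emph{Step 4 (The limit $\rho\to0$).} By Step 2, the $u_\rho$ are bounded in $C_b^{\sigma+\alpha}(\R^N)$. A subsequence converges locally uniformly to some $u\in C_b^{\sigma+\alpha}(\R^N)$ with $\lambda\|u\|_\infty\le\gamma_0$. All the second differences are bounded by a fixed multiple of $\omega$, so by dominated convergence
\[
|F_x^\rho u_\rho(x)-F_xu(x)|\le\Lambda\int_{B_\rho}|\delta^2u_\rho(x,z)|\,d\nu+\Lambda\int|\delta^2(u_\rho-u)(x,z)|\,d\nu\to0.
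\]
Thus $u$ is a solution, and Step 2 applies to it.
\end{proof}

\section{Application to rates of convergence}\label{sec:rate}

In this section the hypotheses of Theorem~\ref{thm:rate} are in force, and $C$ depends only on the constants listed there. By (H0) and (H2), for every $a\in\R^N$,
\begin{equation}\label{eq:coef}
|L^\theta_{x,y}v(a)|\le C\NN v(a),\qquad|L^\theta_{x,y}v(a)-L^\theta_{x',y'}v(a)|\le C\NN v(a)\big(|x-x'|^\alpha+|y-y'|^\alpha\big).
\end{equation}
If $\NN v(a)<\infty$, then (H1) and dominated convergence show that $(y,\theta)\mapsto L^\theta_{x,y}v(a)$ belongs to $E$.

\subsection{The corrector}

\begin{lem}[Cell problem]\label{lem:cell}
For $x\in\R^N$ and $\phi\in E$ there is a unique pair $(h,w)\in\R\times C^{\sigma+\alpha}(\T^N)$ with $w(0)=0$ and
\begin{equation}\label{eq:cell}
\inf_{\theta}\big\{L^\theta_{x,y}w(y)+\phi(y,\theta)\big\}=h\quad\text{for all }y\in\T^N.
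\end{equation}
It satisfies $\|w\|_{\sigma+\alpha}\le C\|\phi\|_*$. If $(h',w')$ is the pair associated with $(x',\phi')$, then
\begin{equation}\label{eq:stab}
|h-h'|+\|w-w'\|_\infty\le C\big(\|\phi-\phi'\|_\infty+\|\phi\|_*|x-x'|^\alpha\big).
\end{equation}
\end{lem}

\begin{proof}
Every $K\in\LL$ is bounded below on $[0,1]^N$ by a universal $c_0>0$; this is a form of Doeblin's condition. Hence, if a periodic classical function $v$ has its maximum at $y^+$ and its minimum at $y^-$, then
\begin{equation}\label{eq:doeblin}
L_Kv(y^+)\le-c_0\Big(\max v-\int_{\T^N}v\Big),\qquad L_Kv(y^-)\ge c_0\Big(\int_{\T^N}v-\min v\Big).
\end{equation}

By \eqref{eq:coef}, Proposition~\ref{prop:exist} applies to $\CC(y)=\{(K^\theta(x,y,\cdot),\phi(y,\theta)):\theta\in\Theta\}$, with $\gamma_1=C$ and $\gamma_0=\|\phi\|_*$. Let $w_\lambda$ be the solution, which is periodic by uniqueness. Evaluating its equation at $y^\pm$, and using \eqref{eq:doeblin} and $\lambda\|w_\lambda\|_\infty\le\|\phi\|_*$, we get $c_0\osc w_\lambda\le4\|\phi\|_*$. Then \eqref{eq:exist} gives $\|w_\lambda-w_\lambda(0)\|_{\sigma+\alpha}\le C\|\phi\|_*$. Along a sequence $\lambda\to0$, the pair $(\lambda w_\lambda,w_\lambda-w_\lambda(0))$ converges uniformly to a pair $(h,w)$ with $h$ constant. It solves \eqref{eq:cell} by dominated convergence.

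By \eqref{eq:coef}, this pair satisfies the cell problem for $(x',\phi')$ up to an error of at most $\tau=\|\phi-\phi'\|_\infty+C\|\phi\|_*|x-x'|^\alpha$. If $(h',w')$ is any solution of that problem and $v=w-w'$, then
\[
h-h'-\tau\le\sup_{K\in\LL}L_Kv(y^+),\qquad h-h'+\tau\ge\inf_{K\in\LL}L_Kv(y^-).
\]
By \eqref{eq:doeblin}, $|h-h'|\le\tau$ and $c_0\osc v\le2\tau$. As $v(0)=0$, this proves \eqref{eq:stab} and uniqueness.
\end{proof}

\subsection{The effective operator}
Write $h_x(\phi)$ for the constant in \eqref{eq:cell}. The next lemma is the representation formula of~\cite{IMT17,RPT23}.

\begin{lem}\label{lem:dual}
The set $\A(x)$ is nonempty, and $h_x(\phi)=\min_{\mu\in\A(x)}\overline\phi^\mu$ for every $\phi\in E$.
\end{lem}

\begin{proof}
Let $(h,w)$ solve \eqref{eq:cell}. Then $\phi-h\in\mathcal G(x)$, so $\overline\phi^\mu\ge h$ for all $\mu\in\A(x)$.

For $v\in C^{\sigma+\alpha}(\T^N)$, let $Lv\in C(X)$ be the function $(y,\theta)\mapsto L^\theta_{x,y}v(y)$. Evaluating at a maximum point of $v-w$, we see that $\min_X(Lv+\phi-h)\le0$. So the affine space formed by the functions $Lv+\phi-h$ misses the open cone of positive functions in $C(X)$. The Hahn--Banach and Riesz theorems give $\mu\in\PP(X)$ with $\int(Lv+\phi-h)\,d\mu\le0$ for all $v$. Thus $\overline\phi^\mu\le h$, and $\int Lv\,d\mu=0$ for all $v$.

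It remains to check that $\overline\zeta^\mu\ge0$ for $\zeta\in\mathcal G(x)$. By mollification in $y$, such a $\zeta$ is a uniform limit of larger functions in $E$, and these also lie in $\mathcal G(x)$. So we may assume $\zeta\in E$. Let $v_0$ be a viscosity subsolution for $\zeta$, let $(h',w')$ solve the cell problem for $(x,\zeta)$, and let $w_j\to w'$ in $C^\beta(\T^N)$ be mollifications. Testing at a maximum point $y_j$ of $v_0-w_j$ gives $\inf_\theta(Lw_j+\zeta)(y_j,\theta)\ge0$. Since $Lw_j\to Lw'$ uniformly, $h'\ge0$. Hence $\overline\zeta^\mu=\int(Lw'+\zeta)\,d\mu\ge h'\ge0$.
\end{proof}

\subsection{Proof of the rate}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
\emph{Step 1 (The two solutions).} Equation \eqref{eq:eps} has the form $u^\epsilon(x)=F_xu^\epsilon(x)$, with $\CC(p)=\{(K^\theta(p,p/\epsilon,\cdot),\ell^\theta(p,p/\epsilon)):\theta\in\Theta\}$. By \eqref{eq:coef} and (H5), condition \eqref{eq:F} holds with constants depending on $\epsilon$.

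Equation \eqref{eq:eff} has the same form, with the sets \eqref{eq:C-mu}. For these, Lemma~\ref{lem:dual} shows that $F_pv(a)$ is the value of $h_p$ at the function $(y,\theta)\mapsto L^\theta_{p,y}v(a)+\ell^\theta(p,y)$. By \eqref{eq:stab}, \eqref{eq:coef} and (H5), condition \eqref{eq:F} holds with $\gamma_0=\gamma_1=C$.

Proposition~\ref{prop:exist} now provides unique classical solutions $u^\epsilon$ and $u$. Both lie in $C^{\sigma+\alpha}_b(\R^N)$, and $\|u\|_{\sigma+\alpha}\le C$.

\smallskip
\emph{Step 2 (Correctors).} Let $\phi_x(y,\theta)=L^\theta_{x,y}u(x)+\ell^\theta(x,y)$, so that \eqref{eq:eff} reads $u(x)=h_x(\phi_x)$. Let $w_x$ be the corrector for $(x,\phi_x)$. From \eqref{eq:coef}, (H5) and Lemma~\ref{lem:incr}, followed by Lemma~\ref{lem:cell}, we get
\begin{equation}\label{eq:wx}
\|\phi_x\|_*+\|w_x\|_{\sigma+\alpha}\le C,\qquad\|\phi_x-\phi_{x'}\|_\infty+\|w_x-w_{x'}\|_\infty\le C|x-x'|^\alpha.
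\end{equation}

\smallskip
\emph{Step 3 (Touching at scale $\epsilon$).} For $y\in\R^N$, set
\[
U(y)=\epsilon^{-\sigma}(u^\epsilon-u)(\epsilon y),\qquad\Phi(y)=U(y)-w_{\epsilon y}(y).
\]
Choose $y_0$ with $\Phi(y_0)\ge\sup\Phi-\epsilon^\alpha$, and put $x_0=\epsilon y_0$ and $v=U-w_{x_0}$. Then $v$ is classical and $v(y_0)=\Phi(y_0)$. By \eqref{eq:wx} and $\alpha\le\sigma/2$,
\[
v(y)\le\Phi(y)+C\epsilon^\alpha|y-y_0|^\alpha\le v(y_0)+C\epsilon^\alpha\big(1+|y-y_0|^{\sigma/2}\big).
\]
Lemma~\ref{lem:touch} gives $\bar y\in B_R(y_0)$ with $v(\bar y)\ge v(y_0)$ and $L_Kv(\bar y)\le C\epsilon^\alpha$ for all $K\in\LL$. Let $\bar x=\epsilon\bar y$, so that $|\bar x-x_0|\le R\epsilon$. By (H3), $L^\theta_{\bar x,\bar y}U(\bar y)=L^\theta_{\bar x,\bar y}(u^\epsilon-u)(\bar x)$. Using \eqref{eq:eps}, then \eqref{eq:coef} and \eqref{eq:wx}, and finally the cell problem at $x_0$, we obtain
\begin{align*}
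u^\epsilon(\bar x)&=\inf_\theta\big\{L^\theta_{\bar x,\bar y}v(\bar y)+L^\theta_{\bar x,\bar y}w_{x_0}(\bar y)+\phi_{\bar x}(\bar y,\theta)\big\}\\
&\le\inf_\theta\big\{L^\theta_{x_0,\bar y}w_{x_0}(\bar y)+\phi_{x_0}(\bar y,\theta)\big\}+C\epsilon^\alpha
=u(x_0)+C\epsilon^\alpha\le u(\bar x)+C\epsilon^\alpha.
\end{align*}
Since the correctors are uniformly bounded, $\sup U\le v(y_0)+C\le v(\bar y)+C\le U(\bar y)+C$. Therefore
\[
\sup(u^\epsilon-u)\le(u^\epsilon-u)(\bar x)+C\epsilon^\sigma\le C\epsilon^\alpha.
\]
For the lower bound, choose $y_0$ with $\Phi(y_0)\le\inf\Phi+\epsilon^\alpha$ and apply Lemma~\ref{lem:touch} to $-v$. This gives $L_Kv(\bar y)\ge-C\epsilon^\alpha$ for all $K\in\LL$, and the same computation holds with the inequalities reversed.
\end{proof}

\begin{remark}[Optimality]\label{rem:sharp}
Let $\Theta$ be a point, $K=|z|^{-N-\sigma}$ and $\ell(x,y)=g(x)\cos(2\pi y_1)$, where $g(x)=\sum_{j\ge1}2^{-j\alpha}\cos(2\pi2^jx_1)$ is the $C^\alpha$ Weierstrass function. Integrating the cell problem over $\T^N$ gives $h_x(\ell(x,\cdot))=0$, so $u=0$. For $\epsilon=2^{-j}$, the solution $u^\epsilon$ is periodic by uniqueness. Integrating \eqref{eq:eps} gives $\int_{\T^N}u^\epsilon=\epsilon^\alpha/2$. Hence the exponent $\alpha$ cannot be increased.
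\end{remark}

\begin{remark}[The range of $\alpha$]
The statements in~\cite{CRT26} leave $\bar\alpha$ unspecified, and the proofs there take it from~\cite{Serra15}. That value may be used here too, if one prefers to quote~\cite[Theorem~1.1]{Serra15}, which is the estimate of Theorem~\ref{thm:reg} for a fixed index set and costs bounded by $C_0$ in $C^\alpha_b(B)$. Indeed, \eqref{eq:support} implies
\[
\inf_{a\in B}\big\{L_{K_a}u(x)-L_{K_a}u(a)+M|x-a|^\alpha\big\}=0\quad\text{in }B,
\]
and that theorem bounds $[u]_{\sigma+\alpha;B_{1/2}}$ by $C(M+\sup_{K\in\LL}\|L_Ku\|_\infty+\|u\|_\alpha)$. Applying this to $r^{-\sigma-\alpha}u(r\,\cdot)$ and letting $r\to\infty$ gives the conclusion of Proposition~\ref{prop:global}. Outside that proposition, smallness of $\alpha$ was used only through $\alpha\le\sigma/2$ in Step 3 above. Without it, that step gives the exponent $\min\{\alpha,\sigma/2\}$, which still exceeds $\sigma\alpha/(2+\alpha)$.
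\end{remark}

\appendix
\section{Two estimates on differences}

Both estimates are standard; we include the proofs for completeness.

\begin{lem}\label{lem:incr}
If $u\in C_b^{\sigma+\alpha}(\R^N)$, then $\int|\delta^2u(x,z)-\delta^2u(x',z)|\,d\nu\le C[u]_{\sigma+\alpha}|x-x'|^\alpha$.
\end{lem}

\begin{proof}
Let $s=\sigma+\alpha$, $s_k=\min\{s,k\}$ and $d=|x-x'|$. The integrand is at most $C[u]_s|z|^{s_2}d^{s-s_2}$. For $s<2$, bound the two second differences separately. For $s>2$, use that the Hessian of $u-u(\cdot+x'-x)$ is at most $C[u]_sd^{s-2}$.

The integrand is also at most $C[u]_s|z|^{s-s_1}d^{s_1}$. For $s<1$, compare the second differences term by term. For $s>1$, use the mean value theorem and $|\delta^2Du(\cdot,z)|\le C[u]_s|z|^{s-1}$.

Integrate the first bound over $B_d$ and the second over $B_d^c$, noting that $s-s_1<\sigma<s_2$.
\end{proof}

\begin{lem}\label{lem:comm}
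Let $\eta\in C_c^\infty(B_{1/2})$ and $u\in C^\beta_b(B)\cap C^\alpha_b(\R^N)$. Then, with $C$ independent of $u$ and of $K\in\LL$,
\[
\|L_K(\eta u)-\eta L_Ku\|_\alpha\le C\big(\|u\|_{\beta;B}+\|u\|_\alpha\big).
\]
\end{lem}

\begin{proof}
With $\Delta_zu=u(\cdot+z)-u$, we have
\[
L_K(\eta u)-\eta L_Ku=uL_K\eta+\int\Delta_z\eta\,\Delta_zu\,K(z)\,dz.
\]
The first term and the integral over $|z|\ge1/8$ have $C^\alpha$ norm at most $C\|u\|_\alpha$.

Let $|z|<1/8$. Then $\Delta_z\eta$ is supported in $B_{5/8}$ and $\|\Delta_z\eta\|_\alpha\le C|z|$. For $x,x+h\in B_{3/4}$, let $a\le b$ be the numbers $|h|,|z|$ in increasing order, and let $\beta_1=\min\{\beta,1\}$. Then
\[
|\Delta_h\Delta_zu(x)|\le C[u]_{\beta;B}\,a^{\beta_1}b^{\beta-\beta_1}\le C[u]_{\beta;B}|h|^\alpha|z|^{\sigma/2},
\]
because $\beta_1\ge\max\{\alpha,\sigma/2\}$, $\beta>\alpha+\sigma/2$ and $b<2$. Also $|\Delta_zu(x)|\le C\|u\|_{\beta;B}|z|^{\sigma/2}$. Hence $\|\Delta_z\eta\,\Delta_zu\|_\alpha\le C\|u\|_{\beta;B}|z|^{1+\sigma/2}$, which is $\nu$-integrable near $0$ since $1+\sigma/2>\sigma$.
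\end{proof}

\end{document}
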